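# The Price of Three Worlds: Risk, Consistency and Optional Stopping for Arbitrary Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what strong consistency and robustness to optional stopping cost in i.i.d. problems, with no assumptions on the models. Both reduce to one condition on fixed-sample tests: their Type-I errors $\alpha_n$ must satisfy $\sum_n\alpha_n/n<\infty$. For consistency this must hold under each null distribution, and for robustness uniformly over the null. The reduction works in both directions and for all alternatives at once. It changes error probabilities by constant factors and sample sizes by a factor $1+\eta$, and the resulting criteria do not depend on the order of the data. We deduce a necessary and sufficient condition for a risk rate to be compatible with either property, and the sharp sequential detection boundary over Sobolev balls. We also solve the closing problem of Van der Pas and Grünwald (2018), and answer the questions of Kirichenko and Grünwald (2020) on time-robust minimax rates.

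## 1 Introduction

Let $X_1,X_2,\ldots$ be i.i.d., and suppose that we must choose between two sets of distributions $\mathcal M_0\subset\mathcal M_1$. We would like the selection method to have

- (a) small worst-case risk of the estimator used after selection;
- (b) strong consistency;
- (c) a Type-I error bound that survives optional stopping.

Yang (2005) showed, for linear regression, that no consistent method attains the minimax rate in (a). This conflict is the *AIC–BIC dilemma*. For two nested exponential families, Van der Pas and Grünwald (2018) proved that the switch criterion of Van Erven et al. (2012), which satisfies (b), loses at most a factor $\log\log n$ in (a). It satisfies (c) when $\mathcal M_0$ is a singleton. They asked for a method that has all three properties for composite $\mathcal M_0$ and does not depend on the order of the data. They also asked what happens for more than two models and beyond exponential families.

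Much has since been learned about (c). There are general constructions for composite nulls (Wasserman et al., 2020; Grünwald et al., 2024), and Ramdas (2026) characterizes when a sequential test of power one exists. At a single planned sample size, robustness costs nothing (Koning and Van Meer, 2025). The cost of performing well at *all* sample sizes is less well understood. The iterated-logarithm lower bound of Farrell (1964) was extended to time-uniform estimation by Duchi and Haque (2024), and to general hypotheses by Agrawal et al. (2025). These bounds rest on the Kullback–Leibler (KL) divergence between individual distributions, so they do not capture difficulty that comes from the size of the alternative. Agrawal et al. also show that no iterated-logarithm bound holds for all problems.

Our main result, Theorem 1, gives an answer that does hold for all problems. Fixed-sample tests with $\sum_n\alpha_n/n<\infty$ can be combined into a robust test with nearly the same power. This half is a version of the doubling, or stitching, argument (Darling and Robbins, 1967; Howard et al., 2021). The new half is the converse: *every* robust or strongly consistent criterion yields such a sequence of fixed-sample tests, with nearly its power against every alternative. The tests are obtained by letting all orderings of the data vote. Series of this form are classical for sums of independent variables (Spitzer, 1956). Here they govern arbitrary procedures, through a Hardy inequality for symmetric functions.

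For a simple null, the result says that sequential testing is as hard as fixed-sample testing at level about $1/\log n$. The familiar $\log\log n$ is the logarithm of the reciprocal of this level. The consequences include:

- an exact form of the AIC–BIC dilemma for any two nested models (Theorem 2);
- an order-independent method with properties (a)–(c) for composite nulls in exponential families (Corollary 1);
- an integral test for sequential detection boundaries, which preserves sharp constants (Corollary 2);
- a characterization of time-robust estimation rates, showing that the weakly and strongly adversarial rates coincide (Theorem 4).

A separate construction gives (a)–(c) for countably many models, which may be irregular, nonparametric or misspecified (Theorem 3).

**Organization.** Section 2 defines our two criteria, and Section 3 collects what we need about risk. Section 4 contains the main result and its consequences for model selection. Section 5 treats robust tests and estimators, and Section 6 discusses limitations. The proofs are in the Appendix.

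**Notations and Conventions.** The sample space $\mathcal X$ is an arbitrary measurable space, and all procedures are measurable. We write $x^n=(x_1,\ldots,x_n)$, and use $P$ both for the law of one observation and for that of the sequence. Throughout, $\log\log n$ stands for $\max\{1,\log\log n\}$, with value $1$ at $n=1$.

## 2 Model Selection by Averaging over Orderings

A *test sequence* $\phi$ consists of functions $\phi_n:\mathcal X^n\to[0,1]$, each giving a probability of rejecting $\mathcal M_0$. A *criterion* $\delta$ is a test sequence with values in $\{0,1\}$. It is *order-independent* if each $\delta_n$ is a symmetric function. We use three measures of error:
$$
\beta_n(Q,\phi)=E_Q[1-\phi_n],\qquad
A(P,\delta)=P(\delta_n=1\text{ for some }n),\qquad
K(P,\phi)=\sum_{n\ge1}\frac{E_P[\phi_n]}{n}.
$$
The first is the Type-II error. The second is the Type-I error under the worst stopping rule. The third, which we call the *harmonic level*, involves only fixed-sample error probabilities.

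A criterion is *robust at level $\alpha$* if $A(P,\delta)\le\alpha$ for all $P\in\mathcal M_0$. It is *strongly consistent* if almost surely $\delta_n\to0$ under each $P\in\mathcal M_0$ and $\delta_n\to1$ under each $Q\in\mathcal M_1\setminus\mathcal M_0$. A sequential test that rejects at a stopping time $\tau$ corresponds to $\delta_n=\mathbf 1\{\tau\le n\}$.

For a function $h$ of $m\le n$ observations, consider the U-statistic
$$
U_nh(x^n)=\frac1{n!}\sum_\sigma h(x_{\sigma(1)},\ldots,x_{\sigma(m)}),
$$
where $\sigma$ ranges over the permutations of $\{1,\ldots,n\}$. Fix $\lambda\in(0,1)$ and $\eta>0$.

**Definition 1.** The *voting criterion* of a criterion $\delta$, and the *harmonic criterion* of a test sequence $\phi$, are
$$
\delta^{\rm vote}_n=\mathbf 1\{U_n\delta_n\ge\lambda\},\qquad
\delta^{\rm har}_n=\mathbf 1\Big\{\sum_{m=a_n}^{n}\frac{U_n\phi_m}{m}\ge\lambda\log(1+\eta)\Big\},
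$$
where $a_n=\max\{1,\lfloor\sqrt n/(1+\eta)\rfloor\}$.

Both are order-independent. Neither refers to the models, to a likelihood or to a prior.

## 3 Rate-optimality of post-model selection estimators

### 3.1 Loss functions and rates

We consider losses $\ell=d^p$, where $p\ge1$ and $d$ is a metric that makes $\mathcal M_1$ separable. We assume that $\mathcal M_0$ is nonempty and closed in $\mathcal M_1$, and write $\ell(Q,\mathcal M_0)=\inf_{P\in\mathcal M_0}\ell(Q,P)$.

A *selection procedure* is a criterion $\delta$ together with estimators $\tilde P_n\in\mathcal M_1$ that lie in $\mathcal M_0$ whenever $\delta_n=0$. Its *risk* is $\sup_{P\in\mathcal M_1}E_P[\ell(P,\tilde P_n)]$. A *rate* is a positive nonincreasing sequence $r_n\to0$ with $\sup_n r_n/r_{2n}<\infty$.

### 3.2 The dimension of a model

For Theorem 3 only, we need a variant of Birgé's (2006) metric dimension. Let $H(P,Q)=\|\sqrt{dP}-\sqrt{dQ}\|_2$ be the Hellinger distance.

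**Definition 2.** Let $D\ge1$ and $\varepsilon^2=2000D/m$. A model $\mathcal M$ has *dimension at most $D$ at sample size $m$* if there is a finite set $S\subset\mathcal M$ with two properties:

1. every point of $\mathcal M$ is within $\varepsilon$ of $S$;
2. for all $x\ge1$, every closed Hellinger ball of radius $x\varepsilon$ contains at most $e^{Dx^2}$ points of $S$.

The property is preserved when $D$ increases. If Hellinger balls in $\mathcal M$ can be covered by a bounded number of balls of half the radius, a maximal $\varepsilon$-separated set shows that $D$ can be taken constant. This covers exponential families on compact parameter sets, and irregular families such as the uniform distributions on $[\theta,\theta+1]$ with bounded $\theta$. For densities on $[0,1]$ whose square roots lie in a Hölder ball of smoothness $s$, the usual entropy bound gives $D=O(m^{1/(2s+1)})$.

## 4 Main result

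### 4.1 Sequential and fixed-sample tests are equivalent

**Theorem 1.** *Fix $\lambda\in(0,1)$ and $\eta>0$. The following hold for all distributions $P$ and $Q$.*

*1. Let $\delta$ be any criterion, and put $a=A(P,\delta)$. Then for all $n$,*
$$
\beta_n(Q,\delta^{\rm vote})\le\frac{\beta_n(Q,\delta)}{1-\lambda},\qquad
A(P,\delta^{\rm vote})\le\frac a\lambda ,
$$
*and, if $a<\lambda$,*
$$
K(P,\delta^{\rm vote})\le\frac{4a}{(\lambda-a)^2}.\tag{4.1}
$$
*If $\delta_n\to0$ $P$-a.s., then $\delta_n^{\rm vote}\to0$ $P$-a.s. and $K(P,\delta^{\rm vote})<\infty$. If $\delta_n\to1$ $Q$-a.s., then $\delta_n^{\rm vote}\to1$ $Q$-a.s.*

*2. Let $\phi$ be any test sequence. Then for all $n\ge1+\eta$,*
$$
\beta_n(Q,\delta^{\rm har})\le\max_{\lfloor n/(1+\eta)\rfloor\le m\le n}\frac{\beta_m(Q,\phi)}{1-\lambda},\qquad
A(P,\delta^{\rm har})\le\frac{K(P,\phi)}{\lambda\log(1+\eta)}.\tag{4.2}
$$
*If $K(P,\phi)<\infty$, then $\delta_n^{\rm har}\to0$ $P$-a.s. If $\limsup_m\beta_m(Q,\phi)<1-\lambda$, then $\delta_n^{\rm har}\to1$ $Q$-a.s.*

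The Type-II bounds hold separately for each $Q$ and each $n$. They therefore carry over to worst-case power, to risks and to expected stopping times.

**Example 1 [Switching without an order].** Apply part 1 to the switch criterion, with $\lambda=1/2$. The majority vote over orderings is still strongly consistent, and its errors of both types are at most doubled. The risk bound of Van der Pas and Grünwald depends on the criterion only through its Type-II error, so it remains valid. The same argument removes order dependence from any prequential criterion.

### 4.2 The AIC–BIC dilemma for arbitrary models

**Theorem 2.** *In the setting of Section 3.1, let $r_n$ be a rate and let $\alpha\in(0,1)$. Consider two conditions:*

- *(E) some estimator has risk $O(r_n)$ over $\mathcal M_1$;*
- *(T) the test sequence $\phi$ satisfies $\sup_{Q\in\mathcal M_1}\ell(Q,\mathcal M_0)\,\beta_n(Q,\phi)=O(r_n)$.*

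*1. A strongly consistent selection procedure with risk $O(r_n)$ exists if and only if (E) holds and (T) holds for some $\phi$ with $K(P,\phi)<\infty$ for every $P\in\mathcal M_0$.*

*2. A selection procedure with risk $O(r_n)$ that is robust at level $\alpha$ exists if and only if (E) holds and (T) holds for some $\phi$ with $\sup_{P\in\mathcal M_0}K(P,\phi)<\infty$.*

*In both cases the criterion can be taken order-independent, and in the second case it can also be taken strongly consistent.*

Robustness is thus the uniform version of strong consistency. For finite $\mathcal M_0$, the two permit exactly the same rates.

The next result solves the problem of Van der Pas and Grünwald in its original setting. The parameter sets need not be compact, and robustness holds over the whole null.

**Corollary 1.** *Let $\mathcal M_1$ be a minimal exponential family whose mean-value parameter set $M_1$ is a product of open intervals. Let $M_0$ be any nonempty relatively closed subset of $M_1$. For every $\alpha\in(0,1)$ there is a selection procedure whose criterion is order-independent, strongly consistent and robust at level $\alpha$, and whose squared error risk is $O((\log\log n)/n)$ on every compact subset of $M_1$.*

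### 4.3 Countably many models

Let $\mathcal M_0,\mathcal M_1,\ldots$ be nonempty models, not necessarily nested. Let $k^*(P)$ be the first $k$ for which $P$ lies in the Hellinger closure of $\mathcal M_k$.

**Theorem 3.** *Suppose that $\mathcal M_k$ has dimension at most $D_k(m)$ at each sample size $m=2^j$. Suppose also that $D_k(m)$ is nondecreasing in $k$, and that $D_k(m)/m\to0$ for each $k$. For every $\alpha\in(0,1)$ there are order-independent rules $\delta_n\in\{0,1,\ldots\}$ and $\tilde P_n\in\mathcal M_{\delta_n}$ with the following properties.*

*(a) For every distribution $P$ and every $n$, with $m$ the largest power of two not exceeding $n$,*
$$
E_P[H^2(P,\tilde P_n)]\le C\inf_k\Big\{H^2(P,\mathcal M_k)+\frac{D_k(m)+\log(k+2)+\log\log n+\log(1/\alpha)}{n}\Big\},
$$
*where $C$ is a universal constant.*

*(b) If $k^*(P)<\infty$, then $\delta_n\to k^*(P)$ $P$-a.s.*

*(c) If $k^*(P)<\infty$, then $P(\delta_n>k^*(P)\text{ for some }n)\le\alpha$.*

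The term $\log\log n$ is *added* to the dimension. In the strongly consistent penalties of Gassiat and Van Handel (2013), it multiplies the dimension. So whenever the best dimension grows at least like $\log\log n$, properties (b) and (c) do not change the rate in the usual oracle inequality.

The construction starts from Birgé's (2006) T-estimator, with a test function from Baraud and Birgé (2018). Selecting the simplest model near a reliable estimate is an idea of Donoho (1988).

## 5 Robust null hypothesis tests

### 5.1 An integral test for singleton $\mathcal M_0$

Let $\mathcal Q_n$ be the set of alternatives that we wish to detect at sample size $n$. The best fixed-sample level at Type-II error $\beta$ is
$$
\alpha_n^*(\beta)=\inf\Big\{E_{P_0}[\phi_n]:\ \sup_{Q\in\mathcal Q_n}E_Q[1-\phi_n]\le\beta\Big\}.
$$

**Corollary 2.** *Let $\mathcal M_0=\{P_0\}$ and $0<\beta<\beta'<1$.*

*1. Let $\delta$ have Type-II error at most $\beta$ on $\mathcal Q_n$ for all $n$ in a set $N$. Suppose that $\delta_n\to0$ $P_0$-a.s., or that $\delta$ is robust at a level $\alpha<1-\beta/\beta'$. Then $\sum_{n\in N}\alpha_n^*(\beta')/n<\infty$.*

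*2. Suppose that $\mathcal Q_1\subset\mathcal Q_2\subset\cdots$ and $\sum_n\alpha_n^*(\beta)/n<\infty$. For all $\alpha,\eta>0$ there is an order-independent criterion that is robust at level $\alpha$, is strongly consistent under $P_0$ and on $\bigcup_n\mathcal Q_n$, and has Type-II error at most $\beta'$ on $\mathcal Q_{\lfloor n/(1+\eta)\rfloor}$ for all large $n$.*

**Example 2 [The iterated logarithm].** Take $\ell=d^2$ and $P_0\in\mathcal M_0$, where $\mathcal M_0$ may be composite. Suppose that for all small $\varepsilon$ there is a $Q_\varepsilon\in\mathcal M_1$ with $d(Q_\varepsilon,\mathcal M_0)\ge\varepsilon$ and $D(Q_\varepsilon\|P_0)\le\kappa\varepsilon^2$.

Put $\varepsilon_n^2=(\log\log n)/(4\kappa n)$ and $\mathcal Q_n=\{Q_{\varepsilon_n}\}$. For large $n$, the data-processing inequality gives
$$
\alpha_n^*(1/2)\ge\tfrac14e^{-2n\kappa\varepsilon_n^2}=\tfrac14(\log n)^{-1/2}.
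$$
A risk of at most $\varepsilon_n^2/4$ forces a Type-II error of at most $1/4$. Hence, for any strongly consistent procedure, the set $N$ of sample sizes with risk at most $(\log\log n)/(16\kappa n)$ satisfies $\sum_{n\in N}1/(n\sqrt{\log n})<\infty$. So the term $\log\log n$ in Corollary 1 and Theorem 3 cannot in general be removed, except at a sparse set of sample sizes.

**Example 3 [No dilemma].** Let $P_0$ be uniform on $[0,1]$, and let the alternatives be uniform on $[0,\theta]$. For $\theta>1$, the test $\mathbf 1\{\max_iX_i>1\}$ has harmonic level zero, so (b) and (c) are free. For $\theta\le1-\varepsilon_n$ we have $\alpha_n^*(\beta)=(1-\beta)(1-\varepsilon_n)^n$. On that side the detection boundary is $\varepsilon_n\sim(\log\log n)/n$.

**Example 4 [A sharp nonparametric boundary].** Let $X_i=\theta+\xi_i\in\mathbb R^{\mathbb N}$, where the coordinates of $\xi_i$ are independent standard normal. The null is $\theta=0$, and
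$$
\mathcal Q_n=\Big\{\theta:\ \|\theta\|_2\ge\rho_n,\ \sum_jj^{2s}\theta_j^2\le R^2\Big\}.
$$
For $c>0$, define $\rho_n$ by
$$
u_n^2:=\frac{(2s+1)\,n^2\rho_n^{4+1/s}}{(4s+1)^{1+1/(2s)}R^{1/s}}=2c\log\log n.\tag{5.1}
$$
Following Ermakov's (1990) fixed-sample analysis, we show in Appendix E that $\alpha_n^*(\beta)=(\log n)^{-c+o(1)}$ for every $\beta\in(0,1)$. Corollary 2 then shows that $c=1$ is the exact threshold:

- If $c>1$, a robust test of any given level can have Type-II error below any given positive number on $\mathcal Q_n$, for all large $n$.
- If $c<1$, the worst-case power of a robust test of level $\alpha$ has lower limit at most $\alpha$.

The boundary has order $(\sqrt{\log\log n}/n)^{2s/(4s+1)}$. This is also Spokoiny's (1996) rate for adapting to unknown smoothness at a fixed sample size.

### 5.2 Composite $\mathcal M_0$

For a finitely supported prior $\pi$ on $\mathcal M_0$, define $\alpha_n^*(\pi,\beta)$ as above, with $\int E_P[\phi_n]\,d\pi(P)$ in place of $E_{P_0}[\phi_n]$. Put
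$$
I(\beta)=\sup_\pi\sum_n\frac{\alpha_n^*(\pi,\beta)}n .
$$

**Corollary 3.** *Let $\mathcal Q_1\subset\mathcal Q_2\subset\cdots$, and suppose that these sets and $\mathcal M_0$ are dominated by a $\sigma$-finite measure.*

*1. If a criterion that is robust at level $\alpha<\lambda$ has Type-II error at most $\beta$ on each $\mathcal Q_n$, then $I(\beta/(1-\lambda))\le4\alpha/(\lambda-\alpha)^2$.*

*2. Conversely, there is an order-independent criterion that is robust at level $I(\beta)/(\lambda\log(1+\eta))$ and has Type-II error at most $\beta/(1-\lambda)$ on $\mathcal Q_{\lfloor n/(1+\eta)\rfloor}$ for all $n\ge1+\eta$.*

A single prior must serve for all sample sizes. This explains the example of Agrawal et al. (2025) without an iterated logarithm: there, different null distributions are hard at different sample sizes.

### 5.3 Time-robust estimation

Consider estimating a parameter $\theta(P)$, $P\in\mathcal M$, with values in a separable metric space and loss $\ell=d^p$. Kirichenko and Grünwald (2020) define a *weakly* and a *strongly adversarial* rate through conditions (W) and (S) below. They bound both by $\log n$ times the fixed-sample rate, and conjecture that the two coincide beyond the Gaussian location family. They also ask when, and by how much, these rates exceed the fixed-sample rate.

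**Theorem 4.** *Let $r_n$ be a rate, and for an estimator $\hat\theta_n$ write $L_n=\ell(\theta(P),\hat\theta_n)/r_n$. The following are equivalent.*

- *(W) Some estimator has $\sup_P\sup_\tau E_P[L_\tau]<\infty$, where $\tau$ ranges over the finite stopping times.*
- *(S) Some estimator has $\sup_PE_P[\sup_nL_n]<\infty$.*
- *(F) Some estimator and some constant $c$ have $\sup_P\sum_nE_P[(L_n-c)_+]/n<\infty$.*

*If $f_n$ is a rate and some estimator has risk at most $Cf_n$ for all $n$, then these conditions hold for $r_n=f_{\lceil n/\log\log n\rceil}$.*

The two adversarial rates therefore agree, and (F) determines them from fixed-sample distributions alone. The last bound is attained in the Gaussian location family, by Kirichenko and Grünwald's lower bound. At the other extreme, (D.1) below shows that there is no gap for Hellinger estimation in Hölder classes.

## 6 Discussion and Future Work

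**How special is the iterated logarithm?** The quantity common to all problems is the harmonic level. It produces a term $\log\log n$ when the best fixed-sample level decays exponentially in the sample size. Examples 3 and 4 show that it can also produce a different factor, or none.

**Limitations.** Our criteria identify what is achievable, but they are expensive to compute, and the constants in Theorem 3 are not optimized. For composite nulls, Corollary 3 determines the level only up to a constant factor. We treat error probabilities and risks. The expected logarithm of an e-process is a different objective, with its own price (Corenflos, 2026).

**Dependent data.** The proofs use independence in an essential way. For stationary ergodic processes, a weakly consistent test may exist when no strongly consistent one does (Yao, 2026). It would be interesting to know for which dependent models the harmonic level still decides the question.

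## Appendix A Preparation for Proof of Main Result: Results on Symmetric Functions

We use two inequalities of Hoeffding (1948, 1963). Let $h$ be a function of $m\le n$ observations. Then
$$
\operatorname{Var}(U_nh)\le\frac mn\operatorname{Var}(h),\tag{A.1}
$$
and, if $0\le h\le1$ and $\gamma>0$,
$$
P(U_nh\le Eh-\gamma)\le e^{-2\lfloor n/m\rfloor\gamma^2}.\tag{A.2}
$$

The first lemma uses the reverse martingale structure of U-statistics. See Manole and Ramdas (2023) for other sequential applications of this structure.

**Lemma 1.** *Let $h_n:\mathcal X^n\to[0,\infty)$ be bounded functions. For all $N\ge1$ and $t>0$,*
$$
P(U_nh_n\ge t\text{ for some }n\ge N)\le t^{-1}E\Big[\sup_{n\ge N}h_n(X^n)\Big].
$$

*Proof.* Fix $L\ge N$ and put $Z=\max_{N\le n\le L}h_n(X^n)$. Let $\mathcal G_n$ consist of the events in $\sigma(X^L)$ that are invariant under permutations of the first $n$ coordinates. These $\sigma$-fields decrease in $n$. The variable $E[Z\mid\mathcal G_n]$ is the average of $Z$ over those permutations, so it is at least $U_nh_n$ for $N\le n\le L$. Apply Doob's maximal inequality to this reverse martingale, and let $L\to\infty$. ∎

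Let $\mathcal S_n$ be the $\sigma$-field generated by the symmetric functions of $X^n$ alone. These $\sigma$-fields are not nested.

**Lemma 2 (Hardy inequality for symmetric functions).** *For every square-integrable $f=f(X_1,X_2,\ldots)$,*
$$
\sum_{n\ge1}\frac{\operatorname{Var}\big(E[f\mid\mathcal S_n]\big)}{n}\le4\operatorname{Var}(f).
$$

*Proof.* Assume $Ef=0$, and put $u_n=E[f\mid\mathcal S_n]$ and $v_n=\|u_n\|_2/\sqrt n$. For $m\le n$, the symmetry of $u_n$ and (A.1) give
$$
E[u_mu_n]=E[(U_nu_m)\,u_n]\le\sqrt{m/n}\,\|u_m\|_2\|u_n\|_2.
$$
(This is the maximal correlation bound familiar from Dembo et al., 2001.) Fix $L$ and put $T=\sum_{n\le L}v_n^2$. Then
$$
\Big\|\sum_{n\le L}\frac{u_n}n\Big\|_2^2\le\sum_{m,n\le L}\frac{v_mv_n}{\max(m,n)}\le\sum_{m\le L}v_m^2\sum_{n\ge1}\frac{\sqrt{m/n}}{\max(m,n)}\le4T.
$$
The second step uses $2v_mv_n\le v_m^2\sqrt{m/n}+v_n^2\sqrt{n/m}$. The third bounds the sum of a decreasing function by its integral over $(0,\infty)$, which equals $4$.

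Finally, $E[fu_n]=\|u_n\|_2^2$, so
$$
T=E\Big[f\sum_{n\le L}\frac{u_n}n\Big]\le2\|f\|_2\sqrt T.
$$
Hence $T\le4\|f\|_2^2$. Let $L\to\infty$. ∎

## Appendix B Proof of Main Result, Theorem 1

**Proof Idea.** Whether a criterion ever rejects is one random variable $f$. The vote at time $n$ is at most the projection of $f$ on the symmetric functions of $X^n$. Projections at very different sample sizes are nearly orthogonal, so they must share the variance of $f$. Lemma 2 makes this precise.

*Proof of part 1.* If $\delta_n^{\rm vote}=0$, then $U_n(1-\delta_n)>1-\lambda$. This variable has mean $\beta_n(Q,\delta)$ under $Q$, so Markov's inequality gives the Type-II bound.

Let $f_N=\mathbf 1\{\delta_n=1\text{ for some }n\ge N\}$ and $q_N=E_P[f_N]$, so that $q_1=a$. By Lemma 1,
$$
P(\delta_n^{\rm vote}=1\text{ for some }n\ge N)\le q_N/\lambda.\tag{B.1}
$$
For $n\ge N$ we have $\delta_n\le f_N$. Hence $U_n\delta_n=E_P[\delta_n\mid\mathcal S_n]\le E_P[f_N\mid\mathcal S_n]$ almost surely, and the right side has mean $q_N$. If $q_N<\lambda$, Chebyshev's inequality and Lemma 2 give
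$$
\sum_{n\ge N}\frac{P(\delta_n^{\rm vote}=1)}n\le\frac{4\operatorname{Var}(f_N)}{(\lambda-q_N)^2}\le\frac{4q_N}{(\lambda-q_N)^2}.\tag{B.2}
$$
Taking $N=1$ proves the bounds on $A$ and $K$.

If $\delta_n\to0$ $P$-a.s., then $q_N\to0$. Then (B.1) gives $\delta_n^{\rm vote}\to0$ almost surely, and (B.2) with $N$ large gives $K(P,\delta^{\rm vote})<\infty$. If $\delta_n\to1$ $Q$-a.s., Lemma 1 applied to $1-\delta_n$ shows that $U_n\delta_n\to1$ $Q$-a.s.

*Proof of part 2.* Apply Lemma 1 to $h_n=\sum_{m=a_n}^n\phi_m(x^m)/m$. Since $a_n$ is nondecreasing,
$$
P(\delta_n^{\rm har}=1\text{ for some }n\ge N)\le\frac1{\lambda\log(1+\eta)}\sum_{m\ge a_N}\frac{E_P[\phi_m]}m .
$$
Taking $N=1$ gives the bound on $A$. Letting $N\to\infty$ gives $\delta_n^{\rm har}\to0$ almost surely when $K(P,\phi)<\infty$.

For $l\ge1+\eta$, put $W_l=\{\lfloor l/(1+\eta)\rfloor,\ldots,l\}$. Let $w_l$ be the average of the $\phi_m$, $m\in W_l$, with weights proportional to $1/m$. We have $\sum_{m\in W_l}1/m\ge\log(1+\eta)$. Therefore, whenever $W_l\subset\{a_n,\ldots,n\}$,
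$$
\delta_n^{\rm har}=0\quad\text{implies}\quad U_nw_l<\lambda.\tag{B.3}
$$
Take $l=n$ and apply Markov's inequality to $U_n(1-w_n)$. This gives the Type-II bound.

Now suppose that $\limsup_m\beta_m(Q,\phi)<1-\lambda$, and take $l=\lceil\sqrt n\rceil$. For some $\gamma>0$ and all large $n$, we have $E_Q[w_l]\ge\lambda+\gamma$, and (B.3) applies. By (A.2), $Q(\delta_n^{\rm har}=0)\le e^{-2\lfloor n/l\rfloor\gamma^2}$. This is summable, so $\delta_n^{\rm har}\to1$ $Q$-a.s. ∎

## Appendix C Proofs of Theorem 2 and Corollary 1

*Proof of Theorem 2.* Suppose that a procedure of the stated kind exists. Its estimator gives (E). Its risk at $Q$ is at least $\ell(Q,\mathcal M_0)\beta_n(Q,\delta)$, so $\delta$ satisfies (T). By part 1 of Theorem 1, with $\lambda\in(\alpha,1)$, the sequence $\phi=\delta^{\rm vote}$ satisfies (T) and the required condition on $K$.

Conversely, form $\delta^{\rm har}$ from $\phi$ with $\lambda=1/2$. In the first case take $\eta=1$. In the second, take $\eta$ so large that $2\sup_PK(P,\phi)\le\alpha\log(1+\eta)$, which gives robustness.

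Since $\mathcal M_0$ is closed, (T) implies $\beta_n(Q,\phi)\to0$ for each $Q\in\mathcal M_1\setminus\mathcal M_0$. So $\delta^{\rm har}$ is strongly consistent. It also satisfies (T), by (4.2) and because $r_{\lfloor n/(1+\eta)\rfloor}=O(r_n)$.

Let $\check P_n$ be the estimator in (E). If $\delta_n^{\rm har}=1$, put $\tilde P_n=\check P_n$. Otherwise let $\tilde P_n$ be the first point, in a countable dense subset of $\mathcal M_0$, within $d(\check P_n,\mathcal M_0)+r_n^{1/p}$ of $\check P_n$. In that case
$$
d(P,\tilde P_n)\le2d(P,\check P_n)+d(P,\mathcal M_0)+r_n^{1/p}.
$$
Therefore
$$
E_P[\ell(P,\tilde P_n)]\le6^p\big\{E_P[\ell(P,\check P_n)]+\ell(P,\mathcal M_0)\beta_n(P,\delta^{\rm har})+r_n\big\},\tag{C.1}
$$
which is $O(r_n)$ uniformly in $P$. ∎

*Proof of Corollary 1.* Let $\hat\mu$ be the sample mean of the sufficient statistic. Exhaust $M_1$ by compact boxes $B_l$ with $B_l\subset\operatorname{int}B_{l+1}$. Let $F_{l,n}$ be the event that $\hat\mu\in B_l$ and $\operatorname{dist}^2(\hat\mu,M_0)\ge c_l(\log\log n)/n$.

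For $\mu\in M_0\cap B_{l+1}$, the sufficient statistic has uniformly bounded exponential moments near zero. If $c_l$ is large enough, Bernstein's inequality gives $P_\mu(F_{l,n})\le(\log n)^{-2}$ for all large $n$, uniformly in such $\mu$.

For $\mu\in M_0\setminus B_{l+1}$, the Chernoff bound for convex sets (Csiszár, 1984) gives
$$
P_\mu(\hat\mu\in B_l)\le\exp\Big(-n\min_{\mu'\in B_l}D(\mu'\|\mu)\Big).
$$
The function $t\mapsto D(\mu'\|\mu'+tv)$ has derivative $t\,v^\top I(\mu'+tv)v\ge0$ for $t\ge0$, where $I$ is the Fisher information. So the minimum above is at least the minimum of $D$ over $B_l\times\partial B_{l+1}$, which is positive.

We can therefore choose $n_l$ with $\sum_{n\ge n_l}P_\mu(F_{l,n})/n\le2^{-l-1}\alpha\log2$ for all $\mu\in M_0$. Let $\phi_n$ reject when $F_{l,n}$ occurs for some $l\ge1$ with $n_l\le n$. Its harmonic criterion, with $\lambda=1/2$ and $\eta=1$, is robust at level $\alpha$.

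Now let $\mu\in B_{l-1}$, $n\ge n_l$ and $\Delta=\operatorname{dist}(\mu,M_0)$. Suppose that $\Delta^2\ge4c_l(\log\log n)/n$. Then $\phi_n=0$ implies $\|\hat\mu-\mu\|\ge\min(\Delta/2,\gamma_l)$, where $\gamma_l>0$ is the distance from $B_{l-1}$ to the complement of $B_l$. Chebyshev's inequality gives $\Delta^2\beta_n(\mu,\phi)=O(1/n)$, uniformly in such $\mu$.

Hence (T) holds on each box with $r_n=(\log\log n)/n$, and Theorem 1 gives strong consistency. Finally, apply (C.1) with an estimator in $M_1$ whose distance to $\hat\mu$ is within $1/n$ of the infimum. That estimator has risk $O(1/n)$ on compact sets. ∎

## Appendix D Proof of Theorem 3

For distributions $Q,Q'$ with densities $q,q'$, put $g_{Q,Q'}=(\sqrt{q'}-\sqrt q)/(\sqrt{q'}+\sqrt q)$, with $0/0=0$.

**Lemma 3.** *If $H(P,Q)\le H(Q,Q')/16$, then $E_P[\exp(g_{Q,Q'}/20)]\le\exp(-H^2(Q,Q')/320)$.*

*Proof.* Let $s,u,v$ be the root densities of $P,Q,Q'$ under a common dominating measure. Write $g=g_{Q,Q'}$, $h=\|v-u\|_2$ and $b=\|s-u\|_2\le h/16$. We have $|g|\le1$ and $v-u=(u+v)g$. Hence $u=(u+v)(1-g)/2$ and $|ug|\le|v-u|$. Since $\int(u+v)^2g=0$,
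$$
\int u^2g=\tfrac14\int(v-u)^2(g-2)\le-h^2/4.
$$
Writing $s=u+(s-u)$, we obtain
$$
E_P[g]\le-\frac{h^2}4+2hb+b^2\le-\frac{31}{256}h^2,\qquad E_P[g^2]\le(h+b)^2\le\frac{289}{256}h^2.
$$
Now $e^y\le1+y+y^2$ for $|y|\le1$ gives $E_P[e^{g/20}]\le1-h^2/320$. ∎

*Proof of Theorem 3.*

**Stage 1: a pilot estimator.** Fix $m=2^j$ and consider $m\le n<2m$. Write $D_k=D_k(m)$, and let $S_k$ and $\varepsilon_k$ be as in Definition 2. Enumerate the disjoint union $S$ of the $S_k$, and fix densities for its members under a common measure. For $Q\in S_k$, put $\operatorname{pen}(Q)=2D_k+2\log(k+2)$.

Say that $Q'$ *beats* $Q$ at time $n$ if
$$
\frac1{20}\sum_{i\le n}g_{Q,Q'}(X_i)\ge\operatorname{pen}(Q')-\operatorname{pen}(Q).
$$
In every pair, at least one member beats the other. Let $\rho_n(Q)$ be the supremum of $H(Q,Q')$ over the $Q'$ that beat $Q$. Let $\hat P_n$ be the first point of $S$ at which $\rho_n$ is within $m^{-1/2}$ of its infimum. Then $H(\hat P_n,Q)\le\rho_n(Q)+m^{-1/2}$ for all $Q\in S$.

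Fix $P$ and $k$, and choose $Q\in S_k$ with $H(P,Q)\le H(P,\mathcal M_k)+\varepsilon_k$. Let $y\ge16H(P,Q)$. If $H(Q,Q')>y$, then by Lemma 3 the process
$$
\exp\Big(\frac1{20}\sum_{i\le n}g_{Q,Q'}(X_i)+\frac{nH^2(Q,Q')}{320}\Big)
$$
is a nonnegative supermartingale. By Ville's inequality, the probability that $Q'$ beats $Q$ at some time $n\ge m$ is at most
$$
\exp\big(\operatorname{pen}(Q)-\operatorname{pen}(Q')-my^2/640-mH^2(Q,Q')/640\big).
$$
Split $S_l$ into the shells $(i-1)\varepsilon_l^2\le H^2(Q,Q')<i\varepsilon_l^2$. Since $m\varepsilon_l^2/640\ge3D_l$,
$$
\sum_{Q'\in S_l}e^{-mH^2(Q,Q')/640}\le\sum_{i\ge1}e^{D_li-3D_l(i-1)}\le e^{2D_l}.
$$
Also $\sum_{l\ge0}(l+2)^{-2}\le1$. So the probability that $\rho_n(Q)>y$ for some $m\le n<2m$ is at most $\exp(\operatorname{pen}(Q)-my^2/640)$.

For $z>0$, take $y=16H(P,Q)+\sqrt{640(\operatorname{pen}(Q)+z)/m}$. We conclude that, with probability at least $1-e^{-z}$, for all $m\le n<2m$,
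$$
H(P,\hat P_n)\le17H(P,\mathcal M_k)+800\sqrt{\frac{D_k+2\log(k+2)+z}m}.\tag{D.1}
$$

**Stage 2: selection.** Let $t_k(n)$ be the last term of (D.1) at $z=\log((j+1)(j+2)/\alpha)$. It increases to infinity with $k$, and $t_k(n)\ge\varepsilon_k$. Define $\delta_n$ as the smallest minimizer of
$$
k\mapsto\max\{H(\hat P_n,\mathcal M_k),\,t_k(n)\}.
$$
Let $\tilde P_n$ be the first point of $S_{\delta_n}$ nearest to $\hat P_n$. These rules are symmetric in the data.

For every $k$, we have $H(\hat P_n,\tilde P_n)\le2\max\{H(\hat P_n,\mathcal M_k),t_k(n)\}$. Hence
$$
H(P,\tilde P_n)\le3H(P,\hat P_n)+2H(P,\mathcal M_k)+2t_k(n).
$$
Integrating the tail bound (D.1) proves (a).

Now let $k^*=k^*(P)<\infty$. By (D.1), the inequality $H(P,\hat P_n)\le t_{k^*}(n)$ fails somewhere in block $j$ with probability at most $\alpha/((j+1)(j+2))$. When it holds, the selection objective equals $t_{k^*}(n)$ at $k^*$ and is at least as large at every $k>k^*$. So $\delta_n\le k^*$. Summing over $j\ge0$ proves (c).

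By the Borel–Cantelli lemma, the inequality almost surely holds for all large $n$. Since $t_{k^*}(n)\to0$, it follows that $H(\hat P_n,\mathcal M_k)\to H(P,\mathcal M_k)>0$ for each $k<k^*$. This proves (b). ∎

## Appendix E Proofs for Section 5

*Proof of Corollary 2.* Take $\lambda=1-\beta/\beta'$. For part 1, Theorem 1 shows that $\delta^{\rm vote}$ has finite harmonic level, and has Type-II error at most $\beta'$ on $\mathcal Q_n$ for $n\in N$.

For part 2, choose $\phi_n$ with Type-II error at most $\beta$ on $\mathcal Q_n$ and level at most $\alpha_n^*(\beta)+1/n$. Replace finitely many $\phi_n$ by zero so that $K(P_0,\phi)\le\alpha\lambda\log(1+\eta)$. Now apply part 2 of Theorem 1, noting that $\beta<1-\lambda$. ∎

*Proof of Corollary 3.* Part 1 follows by integrating (4.1) with respect to $\pi$.

For part 2, assume $I(\beta)<\infty$. Let $\Phi$ be the set of test sequences with Type-II error at most $\beta$ on each $\mathcal Q_n$. By domination, $\Phi$ is convex and compact in the product of the weak-* topologies. The partial sums $K_L(P,\phi)=\sum_{n\le L}E_P[\phi_n]/n$ are continuous and affine on $\Phi$. For finite $F\subset\mathcal M_0$, the minimax theorem gives
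$$
\min_{\phi\in\Phi}\max_{P\in F}K_L(P,\phi)=\max_{\pi\text{ on }F}\sum_{n\le L}\frac{\alpha_n^*(\pi,\beta)}n\le I(\beta).
$$
So the closed sets $\{\phi\in\Phi:K_L(P,\phi)\le I(\beta)\}$ have the finite intersection property. Apply (4.2) to a point in their intersection. ∎

*Proof of the claim in Example 4.* Write $\rho=\rho_n$, and let $Y_j$ be $\sqrt n$ times the sample mean of coordinate $j$. Put
$$
J=\big((4s+1)R^2/\rho^2\big)^{1/(2s)},\qquad w_j=\big(1-(j/J)^{2s}\big)_+.
$$
Then $u_n^2=(2s+1)n^2\rho^4/((4s+1)J)$, and comparison with integrals gives
$$
\sum_jw_j\sim\frac{2sJ}{2s+1},\qquad\sum_jj^{2s}w_j\sim\frac{2sJ^{2s+1}}{(2s+1)(4s+1)},\qquad\|w\|_2^2\sim\frac{8s^2J}{(2s+1)(4s+1)}.
$$
Fix $\epsilon\in(0,1)$.

For the upper bound, let $T=\sum_jw_j(Y_j^2-1)/(\sqrt2\|w\|_2)$. On $\mathcal Q_n$,
$$
\sum_jw_j\theta_j^2\ge\rho^2-R^2J^{-2s}=\frac{4s\rho^2}{4s+1}.
$$
Hence $ET\ge(1-o(1))u_n$. Also $\operatorname{Var}T\le1+2\sqrt2\,ET/\|w\|_2$. By Chebyshev's inequality, the test $T\ge(1-\epsilon)u_n$ has Type-II error tending to zero uniformly on $\mathcal Q_n$.

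Under the null, Lemma 1 of Laurent and Massart (2000) gives $P_0(T\ge\sqrt{2x}+\sqrt2x/\|w\|_2)\le e^{-x}$. Since $\|w\|_2$ grows polynomially, the level is at most $\exp(-(1-\epsilon)^2(1-o(1))u_n^2/2)$.

For the lower bound, define $w'$ like $w$, with $(1-\epsilon)J$ in place of $J$. Put $b_j^2=n\rho^2w_j'/\sum_iw_i'$. Draw $\theta_j=\pm b_j/\sqrt n$ with independent fair signs. The asymptotics above show that $\theta\in\mathcal Q_n$ for large $n$, that $\max_jb_j\to0$, and that $\sum_jb_j^4\sim2u_n^2/(1-\epsilon)$.

The log likelihood ratio of the mixture to the null is $\sum_j\{\log\cosh(b_jY_j)-b_j^2/2\}$. Under the mixture its terms are independent, with means $b_j^4/4+O(b_j^6)$ and variances $O(b_j^4)$. So it is at most $t=(1+\epsilon)u_n^2/(2(1-\epsilon))$ with probability tending to one. Every test with Type-II error at most $\beta$ on $\mathcal Q_n$ therefore has level at least $(1-\beta-o(1))e^{-t}$. Let $\epsilon\to0$ and use (5.1). ∎

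*Proof of Theorem 4.* We use the median device of Nemirovski and Yudin (1983). For each point of a finite list, take the smallest closed ball around it that contains more than half of the list. The *centre* of the list is the first point with the smallest such radius. If more than half of the list is within $\rho$ of $\theta$, then the centre is within $3\rho$ of $\theta$, because two majorities intersect. Below, $\tilde L_n$ is the normalized loss of the new estimator, and constants do not depend on $P$.

Clearly (S) implies (W).

*(W) implies (S).* Stop when $L_n$ first exceeds $x$, or at a fixed time $N$, and let $N\to\infty$. This gives $P(\sup_nL_n>x)\le C/x$. Split the data into three interleaved streams. For $n\ge3$, use the centre of the three estimates based on $\lfloor n/3\rfloor$ observations each. The streams are independent and $r_{\lfloor n/3\rfloor}=O(r_n)$, so
$$
P\Big(\sup_{n\ge3}\tilde L_n>C'x\Big)\le3C^2/x^2.
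$$
This tail is integrable. For $n\le2$, keep the original estimator.

*(S) implies (F).* Let $Z=\sup_nL_n$, with $E_P[Z]\le C$. Use the centre of the $n!$ estimates computed from all orderings of $X^n$. For $x\ge4C$, the criterion $\delta_n=\mathbf 1\{L_n>x\}$ has $A(P,\delta)=P(Z>x)\le1/4$. Moreover, $\tilde L_n>3^px$ implies $\delta_n^{\rm vote}=1$, with $\lambda=1/2$. So (4.1) gives
$$
\sum_n\frac{P(\tilde L_n>3^px)}n\le64\,P(Z>x).
$$
Integrating over $x\ge4C$ proves (F), with $c=4\cdot3^pC$.

*(F) implies (S).* Let $B_j=\{2^j,\ldots,2^{j+1}-1\}$ for $j\ge0$. For $n\in B_{j+1}$, use the centre of the estimates $\hat\theta_m$, $m\in B_j$. At least half of these $m$ have $L_m\ge\tilde L_n/C'$, for a suitable constant $C'$. Hence
$$
\sup_{n\ge2}\tilde L_n\le C'\Big(c+4\sum_m\frac{(L_m-c)_+}m\Big).
$$
Take expectations, and keep the original estimator at $n=1$.

*The last assertion.* The sequence $r_n=f_{\lceil n/\log\log n\rceil}$ is again a rate. For large $n$, split the sample into $J=\lceil4\log\log n\rceil$ blocks of size $m=\lfloor n/J\rfloor$, and use the centre of the $J$ estimates. By Markov's inequality and independence, its loss exceeds $3^pxCf_m$ with probability at most $(4/x)^{J/2}$. Furthermore,
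$$
\int_{4e}^\infty(4/x)^{J/2}\,dx\le4e(\log n)^{-2},
$$
and $f_m=O(r_n)$. So $E_P[(\tilde L_n-c)_+]=O((\log n)^{-2})$ for a suitable $c$. Keeping the original estimator for the finitely many remaining $n$ gives (F). ∎

## References

Agrawal, S., Ram, A. and Ramdas, A. (2025). On stopping times of power-one sequential tests: tight lower and upper bounds. arXiv:2504.19952.

Baraud, Y. and Birgé, L. (2018). Rho-estimators revisited: general theory and applications. *Ann. Statist.* 46.

Birgé, L. (2006). Model selection via testing: an alternative to (penalized) maximum likelihood estimators. *Ann. Inst. H. Poincaré Probab. Statist.* 42.

Corenflos, A. (2026). An iterated-logarithm price of anytime validity for log-optimal e-processes. arXiv:2611.11874.

Csiszár, I. (1984). Sanov property, generalized I-projection and a conditional limit theorem. *Ann. Probab.* 12.

Darling, D. A. and Robbins, H. (1967). Iterated logarithm inequalities. *Proc. Natl. Acad. Sci.* 57.

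Dembo, A., Kagan, A. and Shepp, L. A. (2001). Remarks on the maximum correlation coefficient. *Bernoulli* 7.

Donoho, D. L. (1988). One-sided inference about functionals of a density. *Ann. Statist.* 16.

Duchi, J. and Haque, S. (2024). An information-theoretic lower bound in time-uniform estimation. arXiv:2402.08794.

Ermakov, M. S. (1990). Minimax detection of a signal in a Gaussian white noise. *Theory Probab. Appl.* 35.

Farrell, R. H. (1964). Asymptotic behavior of expected sample size in certain one sided tests. *Ann. Math. Statist.* 35.

Gassiat, E. and Van Handel, R. (2013). Consistent order estimation and minimal penalties. *IEEE Trans. Inform. Theory* 59.

Grünwald, P., De Heide, R. and Koolen, W. (2024). Safe testing. *J. R. Stat. Soc. B* 86.

Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.* 19.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58.

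Howard, S. R., Ramdas, A., McAuliffe, J. and Sekhon, J. (2021). Time-uniform, nonparametric, nonasymptotic confidence sequences. *Ann. Statist.* 49.

Kirichenko, A. and Grünwald, P. (2020). Minimax rates without the fixed sample size assumption. arXiv:2006.11170.

Koning, N. W. and Van Meer, S. (2025). Anytime validity is free: inducing sequential tests. arXiv:2501.03982.

Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* 28.

Manole, T. and Ramdas, A. (2023). Martingale methods for sequential estimation of convex functionals and divergences. *IEEE Trans. Inform. Theory* 69.

Nemirovski, A. S. and Yudin, D. B. (1983). *Problem Complexity and Method Efficiency in Optimization.* Wiley.

Ramdas, A. (2026). A complete characterization of sequential testability and change detectability in i.i.d. models. arXiv:2609.05752.

Spitzer, F. (1956). A combinatorial lemma and its application to probability theory. *Trans. Amer. Math. Soc.* 82.

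Spokoiny, V. G. (1996). Adaptive hypothesis testing using wavelets. *Ann. Statist.* 24.

Van der Pas, S. and Grünwald, P. (2018). Almost the best of three worlds: risk, consistency and optional stopping for the switch criterion in nested model selection. *Statist. Sinica* 28. arXiv:1408.5724.

Van Erven, T., Grünwald, P. and De Rooij, S. (2012). Catching up faster by switching sooner. *J. R. Stat. Soc. B* 74.

Wasserman, L., Ramdas, A. and Balakrishnan, S. (2020). Universal inference. *Proc. Natl. Acad. Sci.* 117.

Yang, Y. (2005). Can the strengths of AIC and BIC be shared? *Biometrika* 92.

Yao, S. (2026). Weak but not strong asymptotic testability. arXiv:2607.26476.
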